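\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath}

\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\bdot{\!\cdot\!}\def\dd{\mathrm{d}}
\def\cL{{\cal L}}\def\cR{{\cal R}}\def\cK{{\cal K}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cN{{\cal N}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{Exact relative-locality time delay and lensing on Snyder spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the time delay and the dual curvature lensing of a photon exchanged between two interaction vertices in the Snyder model. These effects were known at first order in the deformation parameter $\beta$, for a total momentum composed of three terms. Our solution is exact in $\beta$ and holds in any dimension, for any number of particles and for any ordering and bracketing of their momenta. For $\beta>0$ we prove that the speed of the photon in the center-of-mass frame lies between two optimal bounds, which depend only on the invariant mass $M$ of the whole process. The upper bound is $\sqrt{1-\beta M^2}$, so that a time advance never occurs. At first order we also obtain closed formulas for all channels, their average over channels, and an optimal bound on the lensing angle. Outside the collinear limit considered earlier, the delay depends on the source, on the photon energy and on the bracketing.
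\end{abstract}

\section{Introduction}

The long flight of particles from astrophysical sources is one of the few known ways to amplify Planck-scale corrections to kinematics \cite{GACphen}. In doubly special relativity (DSR) \cite{GACDSR} such corrections are compatible with the equivalence of inertial observers, and they affect the addition of momenta as well as the dispersion relation. The relative locality framework \cite{principle} gives a spacetime description of the resulting interactions, in which an event looks pointlike only to the observers who are close to it.

For several connected events, translation invariance is obtained by writing each conservation law as a difference of total momenta. This prescription was introduced in \cite{anatomy} for the $\kappa$-Poincar\'e model, where arrival times were found to depend on the emission and detection processes and on the order in which the momenta are added. Its compatibility with boosts was shown in \cite{GH}. The dependence of time delays on the choice of translation generators was analyzed at first order in \cite{CCRR}, and a transverse effect, dual curvature lensing, was studied in \cite{FS,lensing}.

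The Snyder model \cite{Snyder} is a natural place to isolate the role of the addition law, since its Lorentz transformations are the ordinary ones and its free photons show no delay \cite{MSam}. Its addition law is neither commutative nor associative \cite{BM,GL}. Banburski and Freidel \cite{BF} described this law in terms of de Sitter isometries and applied it to closed loops of events.

The work closest to ours is that of Mignemi and Rosati \cite{MR}, who showed that a delay and a lensing angle do appear when the emission and the detection of the photon are included. They worked at first order in the deformation parameter $\beta$ and in $2+1$ dimensions, with a total momentum made of the photon, a particle of the detector and a second decay product. Taking the latter massless and collinear with the photon, they found a delay $\beta Tm^2/2$ over a distance $T$, for a detector particle of mass $m$ at rest. They noted that some orderings change the result by a factor of 2, while the two bracketings they examined agree. We do not know of any later work that goes beyond first order or beyond three momenta. Since $N+1$ momenta can be added in $(2N)!/N!$ ways, this leaves open both the sign and the size of the effect in a general process.

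In this paper we solve the general problem. We obtain the separation between emission and detection exactly, for every way of adding the momenta. We then show that for $\beta>0$ the speed $v$ of the photon in the rest frame of the total momentum, of invariant mass $M$, satisfies
\be\label{intro}
\frac1\gamma\,\frac{1-\Lambda}{\gamma-\Lambda}\le v\le\frac1\gamma,\qquad
\gamma=\frac1{\sqrt{1-\beta M^2}},\qquad \Lambda=\ln\frac{1+\gamma}2 .
\ee
Neither side can be improved, apart from replacing the left one by zero where it is negative. In the last part of the paper we expand the solution to first order, where the results of \cite{MR} appear as a special case.

We set $c=1$ and use the signature $(+,-,\dots,-)$. The number of space dimensions is arbitrary.

\section{The Snyder model}

The phase space of the model has Poisson brackets
\be
\{x^\mu,p_\nu\}=\delta^\mu_\nu-\beta p^\mu p_\nu,\qquad
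\{x^\mu,x^\nu\}=-\beta(x^\mu p^\nu-p^\mu x^\nu),\qquad\{p_\mu,p_\nu\}=0,
\ee
and the mass shell is $p\bdot p=m^2$. With $\gamma_p=(1-\beta\,p\bdot p)^{-1/2}$, the addition law \cite{BM,MR} reads
\be\label{oplus}
r\oplus q=\frac1{1+\beta\,r\bdot q}\left[\left(1+\frac{\beta\gamma_r}{1+\gamma_r}\,r\bdot q\right)r+\frac q{\gamma_r}\right].
\ee
Unless otherwise stated we take $\beta>0$. We call a momentum \emph{physical} if it is nonzero and future directed, with $0\le\beta\,p\bdot p<1$. In the exact derivations we choose units in which $\beta=1$, and we restore $\beta$ in the results.

It is convenient to write (\ref{oplus}) in the embedding space, as in \cite{GL,BF}. This is a Minkowski space with one more spacelike direction, which we label by 4 in any dimension. Its scalar product is
\be
\la Z,Z'\ra=Z\bdot Z'-Z_4Z'_4,
\ee
where a dot always involves the spacetime components alone. A momentum $p$ is represented by the point $\hat p=\gamma_p(p,1)$ of the de Sitter hyperboloid $\la\hat p,\hat p\ra=-1$, and the origin by $I=(0,1)$. For $X=\hat r$, consider the linear map
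\be\label{LX}
L_XZ=\tilde Z+\left(Z_4+\frac{X\bdot Z}{1+X_4}\right)(X+I),\qquad\tilde Z=(Z_\mu,-Z_4).
\ee
It is the reflection along $I$ followed by the reflection along $X+I$. Both vectors are spacelike, so $L_X$ preserves the scalar product and the future light cone. Moreover, $L_XI=X$.

If $Q=\hat q$, the point $Y=L_XQ$ has components
\be\label{Y}
Y_\mu=Q_\mu+\ell X_\mu,\qquad Y_4=X_4Q_4+X\bdot Q,\qquad\ell=Q_4+\frac{X\bdot Q}{1+X_4}.
\ee
The ratio $Y_\mu/Y_4$ is (\ref{oplus}), so $Y$ represents $r\oplus q$. For physical $r$ and $q$ one has $X\bdot Q\ge0$ and $X_4,Q_4,\ell\ge1$. Their sum is therefore physical \cite{BF}, and $\gamma_{r\oplus q}=\gamma_{q\oplus r}\ge\gamma_r$. Finally, $\la X,Y\ra=\la I,Q\ra=-Q_4$ gives
\be\label{XY}
X\bdot Y\le X_4Y_4-1,
\ee
with equality exactly when $q$ is null.

\section{Interactions in relative locality}

We consider a photon $(p,x)$ that is emitted at a vertex $s_0$ and detected at a vertex $s_1$, and write $p=En$ with $n=(1,\vec n)$, $|\vec n|=1$. The vertices may have any number of legs. Between $s_0$ and $s_1$ the process contains $N$ further particles, of physical momenta $k_1,\dots,k_N$. These are the other products of the emission, the particles that the photon will meet in the detector, and any spectators. The total momentum $P$ is a sum of $p,k_1,\dots,k_N$ with some ordering and bracketing. As in \cite{anatomy,MR}, we call each such choice a channel. We set $M^2=P\bdot P$.

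With the prescription of \cite{anatomy,MR}, the conservation laws are $\cK^{[0]}=P_{\rm in}-P$ and $\cK^{[1]}=P-P_{\rm out}$. The same function $P$ appears in both, and the initial and final total momenta do not contain $p$. The terms of the action that involve the photon are
\be
S=-\int_{s_0}^{s_1}\dd s\left[\chi\bdot\dot p+\frac\cN2\,p\bdot p\right]+\xi_{[0]}\bdot\cK^{[0]}+\xi_{[1]}\bdot\cK^{[1]},\qquad
\chi^\mu=x^\mu+\frac{\beta\,x\bdot p\;p^\mu}{1-\beta\,p\bdot p},
\ee
where $\cN$ and the vertex coordinates $\xi_{[i]}$ are Lagrange multipliers. Varying $\chi$ and $p$ we get
\be
\dot p_\mu=0,\qquad\dot\chi^\mu=\cN p^\mu,\qquad
\chi^\mu(s_i)=\xi_{[i]}^\nu\,\frac{\partial P_\nu}{\partial p_\mu}\quad(i=0,1).
\ee
On every solution, the separation $b=\xi_{[1]}-\xi_{[0]}$ then obeys
\be\label{beq}
b^\nu\,\frac{\partial P_\nu}{\partial p_\mu}=\tau p^\mu,\qquad\tau=\int_{s_0}^{s_1}\cN\,\dd s,
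\ee
and $\tau>0$ for a photon that travels from $s_0$ to $s_1$.

The vector $b$ is the parameter of the translation that connects an observer $\cA$ local to the emission with an observer $\cB$ local to the detection. Following \cite{CCRR}, we read the time of flight from this translation. The distance, the delay and the speed are
\be\label{obs}
T=|\vec b|,\qquad\delta t=b^0-|\vec b|,\qquad v=|\vec b|/b^0,
\ee
and the lensing angle $\alpha$ is the angle between $\vec n$ and $\vec b$. Two photons emitted together in uncorrelated processes arrive separated by the difference of their values of $\delta t$. In \cite{MR} the second observer is placed at time $T$ instead of $T+\delta t$. The two choices differ by a time translation of order $\beta$, whose deformation is of order $\beta^2$, so they agree at the order considered there.

To describe a general channel, we start from $p$ and move outwards through the brackets that contain it. This gives partial sums $r_0=p,\ r_1,\dots,r_d=P$, with
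\be\label{steps}
r_j=q_j\oplus r_{j-1}\quad(j\in\cL),\qquad\quad r_j=r_{j-1}\oplus q_j\quad(j\in\cR).
\ee
We speak of left and right steps, and call $d\le N$ the depth of the channel. Each $q_j$ is one of the $k_i$ or a bracketed sum of several of them. It is thus physical and independent of $p$.

\section{Exact solution for causally connected interactions}

Equation (\ref{beq}) states that $b\bdot\dd P=\tau\,p\bdot\dd p$ when $p$ is varied at fixed $k_i$. Only the direction of $b$ matters, so we can solve it one step at a time, starting from $b=n$. At a step $r\to r'$, with $q$ fixed, we need a vector $b'$ such that $b'\bdot\dd r'$ is a positive multiple of $b\bdot\dd r$.

Let $X=\hat r$ and $Q=\hat q$. Every vector tangent to the hyperboloid at $X$ has the form $B=(b,\,b\bdot r)$, and
\be
\la B,X\ra=0,\qquad\la B,\dd X\ra=\gamma_r\,b\bdot\dd r .
\ee
A left step maps $X$ to $L_QX$. Since $L_Q$ is a fixed isometry, the solution is
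\be\label{BL}
B'=L_QB .
\ee

A right step maps $X$ to $Y=L_XQ$, and is not an isometry. (This asymmetry between the two arguments of an addition law is discussed in \cite{Relancio}.) However, (\ref{LX}) gives $Y=\tilde Q+\ell(X+I)$, and so
\be
\dd Y=\ell\,\dd X+(X+I)\,\dd\ell .
\ee
We can eliminate the last term by adding to $B$ a multiple of $X$, which does not change $\la B,\dd X\ra$. The vector
\be\label{V}
V=B-\omega X\equiv(f,\omega),\qquad\omega=\frac{B_4}{1+X_4},
\ee
satisfies $\la V,X+I\ra=0$. It follows that $\la V,\dd Y\ra=\ell\la B,\dd X\ra$. Projecting $V$ on the tangent space at $Y$, we obtain
\be\label{BR}
B'=V+\lambda Y,\qquad\lambda=\la V,Y\ra=\la V,\tilde Q\ra=f\bdot Q+\omega Q_4 .
\ee
In both cases a solution exists for every $b$. The Jacobian of each step is therefore invertible, and (\ref{beq}) determines the direction of $b$ uniquely.

In the original variables, (\ref{BL}) and (\ref{BR}) become
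\begin{align}
r'=q\oplus r:\qquad b'&=b+\beta\gamma_q\left[b\bdot r+\frac{\gamma_q}{1+\gamma_q}\,b\bdot q\right]q,\label{left}\\
r'=r\oplus q:\qquad b'&=f+\beta\gamma_q\gamma_{r'}\left[f\bdot q+\frac{b\bdot r}{1+\gamma_r}\right]r',\qquad
f=b-\frac{\beta\gamma_r\,b\bdot r}{1+\gamma_r}\,r .\label{right}
\end{align}
Applied to $b=n$ along the steps (\ref{steps}), these two rules give the exact delay and lensing angle in any channel.

As an example we take the channel $P=(q\oplus p)\oplus k$ of \cite{MR}, where $q$ belongs to the detector and $k$ is the second decay product. We leave both momenta arbitrary and write $a_q=n\bdot q$, $a_k=n\bdot k$ and $\eta=\gamma_qa_q/(1+\gamma_q)$. After the first step,
\be
B=(n+\eta Q_\mu,\ n\bdot Q),\qquad X_\mu=En_\mu+(1+E\eta)Q_\mu,\qquad1+X_4=(1+Q_4)(1+E\eta),
\ee
so that $V=(n,\eta)/(1+E\eta)$. The second step then gives
\be\label{exactMR}
b\propto n+\epsilon P,\qquad\epsilon=\beta\gamma_P\gamma_k\left(a_k+\frac{\gamma_q}{1+\gamma_q}\,a_q\right).
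\ee
Denoting by $\perp$ the components orthogonal to $\vec n$, we have
\be
\frac{\delta t}T=\frac{1+\epsilon P^0}{|\vec n+\epsilon\vec P|}-1,\qquad
\tan\alpha=\frac{\epsilon|\vec P_\perp|}{1+\epsilon\,\vec n\bdot\vec P}.
\ee

In the collinear limit $k=E_kn$ one has $\ell=1+E_k\eta$ in the second step, and (\ref{exactMR}) factorizes as $(1+E_k\eta)(1+E\eta)(n+\eta Q_\mu)$. The independence of the photon energy found in \cite{MR} is thus exact in this limit and in this channel. For a detector particle of mass $m$ at rest,
\be
\delta t=T\left[(1-\beta m^2)^{-1/2}-1\right].
\ee
This property is lost in other channels. For $P=p\oplus q$, eq.~(\ref{right}) gives $b\propto n+\beta\gamma_q^2a_q[q+(1+\beta\,p\bdot q/2)\,p]$, and the same detector sees
\be
\delta t=\frac{\beta m^2\,T}{1-\beta m^2+\beta mE+\frac12\beta^2m^2E^2}.
\ee

\section{Bounds on the time delay to all orders}

We now look for properties shared by all channels. The relevant quantity is the norm
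\be
\sigma=\la B,B\ra=b\bdot b-(b\bdot r)^2 .
\ee
Initially $B=(n,0)$ is null and future directed. Suppose that before some step $B$ is future causal, that is, $\sigma\ge0$ and $B^0>0$. The condition $\la V,X+I\ra=0$ means $f\bdot X=\omega(1+X_4)=B_4$, and (\ref{LX}) then gives $L_X(f,0)=V+\omega X=B$. Hence $f$ is a future causal spacetime vector, and
\be\label{pos}
f\bdot f=\sigma,\qquad\omega\ge0,\qquad\lambda=f\bdot Q+\omega Q_4\ge\omega .
\ee
A left step preserves $\sigma$ and the future cone. For a right step, (\ref{BR}) gives
\be\label{sigma}
\sigma'=\sigma+\lambda^2-\omega^2\ge\sigma,\qquad B'^0=f^0+\lambda Y^0>0 .
\ee
By induction $B$ is future causal after every step, and at the end
\be\label{cone}
b^0>0,\qquad b\bdot b\ge\beta\,(b\bdot P)^2 .
\ee
For $M>0$ the detection thus lies strictly inside the future light cone of the emission, and $\delta t>0$ in every frame. The argument also covers a massive messenger such as a neutrino, for which the initial vector $(p,\,p\bdot p)$ is timelike.

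To limit the delay from the other side, we follow the speed through the steps. We write $\gamma=\gamma_r$ and $z=\sqrt{\gamma^2-1}$, and use primes for the values after a step. When $r$ is timelike, let $v$ be the speed of $b$ in the rest frame of $r$, and let $w=\gamma v$. In that frame $B_4=b^0z/\gamma$ and $\sigma=(b^0)^2(1-w^2)/\gamma^2$, so that
\be\label{w}
w^2=1-\sigma z^2/B_4^2 .
\ee

Let us compare the left and the right step with the same $q$. They lead to the same $\gamma'$, which we assume larger than 1. Put $u=f\bdot Y=\lambda+\omega\gamma'>0$, where $Y=L_XQ$ as before. For the left step,
\be
B'_4=Q\bdot B+Q_4B_4=f\bdot Q+\ell B_4=u .
\ee
For the right step, $B'_4=\omega+\lambda\gamma'=\gamma'u-\omega z'^2$, and this satisfies $B_4'^2-z'^2(\lambda^2-\omega^2)=u^2$. From (\ref{sigma}) and (\ref{w}) we obtain
\be\label{wLR}
w'_\cL=\frac{\sqrt{u^2-\sigma z'^2}}u,\qquad
w'_\cR=\frac{\sqrt{u^2-\sigma z'^2}}{\gamma'u-\omega z'^2}.
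\ee
The second denominator exceeds the first by $(\gamma'-1)(\lambda-\omega)\ge0$. Therefore $w'_\cL\ge w'_\cR$, and a lower bound needs to be checked only on right steps. In particular,
\be\label{null}
\sigma=0\quad\Longrightarrow\quad w'\ge1/\gamma' .
\ee
This holds also if $r$ is null, since (\ref{w}) was used only after the step.

We now introduce the function
\be
W(\gamma,\Lambda)=\frac{1-\Lambda}{\gamma-\Lambda},\qquad\gamma>1,\quad\Lambda<\gamma,
\ee
which decreases with $\Lambda$. We shall show that, whenever $\Lambda\ge0$ and $\Lambda'\le1$,
\be\label{step}
w\ge W(\gamma,\Lambda)\quad\Longrightarrow\quad w'\ge W'\equiv W(\gamma',\Lambda'),\qquad
\Lambda'=\Lambda+\frac{\gamma'-\gamma}{\gamma'+1}.
\ee
Since $0\le\gamma'W'\le1$, the case $\sigma=0$ follows from (\ref{null}).

If $\sigma>0$, we rescale $B$ so that $\sigma=1$. The spacetime vectors $f$, $X_\mu$ and $Y_\mu$ are then timelike, with norms $1$, $z$ and $z'$. Let $\theta$, $\psi$ and $\phi$ be the relative rapidities of the pairs $(f,X)$, $(f,Y)$ and $(X,Y)$. We have $B_4=z\cosh\theta$ and $u=z'\cosh\psi$, and so
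\be
w=\tanh\theta,\qquad\omega=\frac{z\cosh\theta}{1+\gamma},\qquad
w'_\cR=\frac{\sinh\psi}{\gamma'\cosh\psi-\omega z'}.
\ee
The inequality $w'_\cR\ge W'$ is equivalent to $h(\psi)\ge0$, where
\be
h(\psi)=\sinh\psi-W'(\gamma'\cosh\psi-\omega z').
\ee
Because $0\le\gamma'W'\le1$, the function $h$ increases on the whole real line. On the other hand, (\ref{XY}) says that $\phi\le\phi_0$, with
\be
\cosh\phi_0=\frac{\gamma\gamma'-1}{zz'},\qquad\sinh\phi_0=\frac{\gamma'-\gamma}{zz'}.
\ee
The triangle inequality for rapidities gives $\psi\ge\theta-\phi\ge\theta-\phi_0\equiv\psi_0$. It is thus enough to show that $h(\psi_0)\ge0$.

For this purpose let $\bar\Lambda=(1-\gamma w)/(1-w)$. Then $w=W(\gamma,\bar\Lambda)$, and the hypothesis of (\ref{step}) is $\bar\Lambda\le\Lambda$. Setting $\bar\Lambda'=\bar\Lambda+(\gamma'-\gamma)/(\gamma'+1)$, we find
\begin{align}
\frac{zz'}{\cosh\theta}\,\sinh\psi_0&=w(\gamma\gamma'-1)-(\gamma'-\gamma)
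=(1-w)(\gamma'+1)(1-\bar\Lambda'),\label{num}\\
\frac{zz'}{\cosh\theta}\,(\gamma'\cosh\psi_0-\omega z')&=\gamma'^2-\gamma'+\gamma-1-w\gamma'(\gamma'-\gamma)
=(1-w)(\gamma'+1)(\gamma'-\bar\Lambda').\label{den}
\end{align}
Hence $h(\psi_0)$ is a positive multiple of
\be
(1-\bar\Lambda')-W'(\gamma'-\bar\Lambda')=(1-W')(\Lambda-\bar\Lambda)\ge0,
\ee
which proves (\ref{step}).

It remains to combine the steps. We write $\gamma_j=\gamma_{r_j}$. As long as $\gamma_j=1$, eq.~(\ref{Y}) forces $q_j$ to be null and parallel to $p$, and (\ref{left}), (\ref{right}) leave $b=n$ and $\sigma=0$. In particular there is no effect if $M=0$. If $M>0$, let $j_0$ be the first index with $\gamma_{j_0}>1$. By (\ref{null}), $w\ge W(\gamma_{j_0},0)$ after that step. Each later step adds $1-\rho_j$ to $\Lambda$, where $\rho_j=(1+\gamma_{j-1})/(1+\gamma_j)\le1$. There are at most $d-1$ such ratios, and their product exceeds $2/(1+\gamma_P)$. Completing the list with ones, and using the inequality between arithmetic and geometric means, we get
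\be\label{Ld}
\sum_{j>j_0}(1-\rho_j)\le\Lambda_d\equiv(d-1)\left[1-\left(\frac2{1+\gamma_P}\right)^{1/(d-1)}\right],
\ee
with $\Lambda_1\equiv0$. The sequence $\Lambda_d$ increases strictly to $\ln[(1+\gamma_P)/2]$, which is smaller than $\gamma_P$. If $\Lambda_d\le1$ we can apply (\ref{step}) at every step, and obtain $w\ge W(\gamma_P,\Lambda_d)$. If $\Lambda_d>1$ this inequality is trivially true. Finally, $\sigma\ge0$ and (\ref{w}) give $w\le1$.

We conclude that \emph{for all physical momenta with $M>0$, and in every channel of depth $d$, the speed of the photon in the rest frame of $P$ obeys}
\be\label{main}
\frac1{\gamma_P}\,\frac{1-\Lambda_d}{\gamma_P-\Lambda_d}\ \le\ v\ \le\ \frac1{\gamma_P}=\sqrt{1-\beta M^2}.
\ee
Replacing $\Lambda_d$ by its limit gives (\ref{intro}).

Both bounds are optimal when the channel and the physical momenta are varied at fixed $d$ and $M$. The upper one is attained whenever all the steps are left steps, since then $\sigma$ stays zero. For the lower one, take
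\be
P=(\cdots((p\oplus q_1)\oplus q_2)\cdots)\oplus q_d,
\ee
with $q_1$ massive and $q_2,\dots,q_d$ null and parallel to $p$. All the spacetime vectors lie in the plane of $n$ and $q_1$, and we call forward the direction of the photon. The first step has $\sigma=\omega=0$. It gives $w=1/\gamma_1$, with $b$ moving forward relative to $r_1$, and this settles the case $d=1$.

At a later step, suppose that $b$ moves forward relative to $r$. Then so does $f=b-\omega X_\mu$. By (\ref{Y}) and the equality case of (\ref{XY}), $Y_\mu$ moves forward relative to $r$ with rapidity exactly $\phi_0$. The signed rapidity of $f$ relative to $Y_\mu$ is therefore $\psi_0$, and by (\ref{num}) it is positive as long as $\bar\Lambda'<1$. Thus $b'=f+\lambda Y_\mu$ again moves forward, and (\ref{num}), (\ref{den}) give $w'=W(\gamma',\bar\Lambda')$, also in the limiting case $\bar\Lambda'=1$. The energies of the $q_j$ can be chosen to produce any increasing sequence $\gamma_j$. If we make all the $\rho_j$ equal, we end with $w=W(\gamma_P,\Lambda)$, where
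\be
\Lambda=(d-1)\left[1-\left(\frac{1+\gamma_1}{1+\gamma_P}\right)^{1/(d-1)}\right],
\ee
provided that $\Lambda\le1$. As $\gamma_1$ ranges over $(1,\gamma_P)$, this expression takes all values in $(0,\Lambda_d)$. For $\Lambda_d\le1$ the lower bound is therefore approached as closely as we wish, while for $\Lambda_d>1$ the value $v=0$ is attained.

In particular there is a sharp threshold. Momenta and channels with $v=0$ exist if and only if $\gamma_P>2e-1$, that is,
\be\label{threshold}
\beta M^2>1-(2e-1)^{-2}\simeq0.949 .
\ee

The result extends to the other Lorentz-covariant choices of translation generators, which in general define different models \cite{CCRR}. Suppose that each total momentum $P$ in the conservation laws is replaced by $\varphi(M)P/M$, with $\varphi>0$ and $\dd\varphi/\dd M>0$. In the rest frame of $P$ this multiplies $\dd P^0$ by $\dd\varphi/\dd M$ and $\dd\vec P$ by $\varphi/M$. By (\ref{beq}), the speed and both its bounds are then multiplied by the same factor $\dd\ln\varphi/\dd\ln M$. Since the upper bound is attained, no photon is superluminal at invariant mass $M$ if and only if
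\be\label{basis}
\frac{\dd\ln\varphi}{\dd\ln M}\le\gamma_P .
\ee
Snyder's own momenta, $\varphi=M$, satisfy this condition. The embedding momenta, $\varphi=\gamma_PM$, violate it, and the conformal ones, $\varphi=2\gamma_PM/(1+\gamma_P)$, saturate it. No choice removes the effect from all channels, because the speeds for $q\oplus p$ and $p\oplus q$ always have the ratio $\gamma_P$.

\section{Time delay and dual curvature lensing at leading order}

For momenta far below the Planck scale the recursion can be summed explicitly. In this section we drop terms of order $\beta^2$, so that inside the corrections the momenta add linearly. We define
\be
a_j=n\bdot q_j\ge0,\qquad A_j=a_1+\dots+a_j,\qquad A=A_d=n\bdot P .
\ee
We denote by $a_\cL$ and $a_\cR$ the sums of the $a_i$ over the left and the right steps, and add a superscript $<j$ or $>j$ when the sum is restricted to $i<j$ or $i>j$.

According to (\ref{left}) and (\ref{right}), the step $j$ changes $b$ by
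\be\label{incr}
\frac\beta2(2A_{j-1}+a_j)\,q_j\quad(j\in\cL),\qquad\quad
\frac\beta2(A_{j-1}+2a_j)\,q_j+\beta a_j\,r_{j-1}\quad(j\in\cR).
\ee
The terms along $p$ only rescale $n$, and we are left with
\be\label{cj}
b\propto n+\frac\beta2\sum_jc_jq_j,\qquad
c_j=2a_\cR^{>j}+\begin{cases}2A_{j-1}+a_j,&j\in\cL,\\ A_{j-1}+2a_j,&j\in\cR.\end{cases}
\ee
With this normalization $\delta t/T=n\bdot b$. By (\ref{incr}), every step contributes $\frac\beta2(A_j^2-A_{j-1}^2)$ to this product, and a right step contributes a further $\frac\beta2a_jA_j$. Introducing the vector angle $\vec\alpha=\vec n-\vec b/|\vec b|$, we find for an arbitrary channel
\be\label{first}
\delta t=\frac{\beta T}2\Big[A^2+\sum_{j\in\cR}a_jA_j\Big],\qquad
\vec\alpha=-\frac\beta2\sum_jc_j\,\vec q_{j\perp}.
\ee
Since $0\le A_j\le A$, in any frame and for any number of particles
\be\label{two}
\tfrac12\,\beta T\,(n\bdot P)^2\le\delta t\le\beta T\,(n\bdot P)^2 .
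\ee
At this order the correction to (\ref{beq}) is linear in $\beta$, so (\ref{first}) holds also for $\beta<0$. In that case every channel with $M>0$ gives a time advance.

The lensing angle has a bound of the same kind. From (\ref{cj}) one has $c_j=A+a_\cR+e_j$, where
\be
e_j=a_\cL^{<j}-a_\cL^{>j}\quad(j\in\cL),\qquad\quad e_j=-a_\cL^{>j}-a_\cR^{<j}\quad(j\in\cR).
\ee
For a left step, $e_j$ is the mean value of $2y-a_\cL$ on the interval $[a_\cL^{<j},\,a_\cL^{<j}+a_j]$. For a right step, $|e_j|\le a_\cL+y$ on the interval $[a_\cR^{<j},\,a_\cR^{<j}+a_j]$. Therefore
\be
\sum_ja_je_j^2\le\int_0^{a_\cL}(2y-a_\cL)^2\,\dd y+\int_0^{a_\cR}(a_\cL+y)^2\,\dd y=\frac{A^3}3 .
\ee
In the rest frame of $P$ we have $A=M$ and $\sum_j\vec q_{j\perp}=0$, so that only the $e_j$ contribute to $\vec\alpha$. The quantities $\bar a_j=q_j^0+\vec n\bdot\vec q_j$ add up to $M-2E$, and $q_j\bdot q_j\ge0$ means $|\vec q_{j\perp}|^2\le a_j\bar a_j$. The Cauchy--Schwarz inequality now gives
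\be\label{lens}
|\vec\alpha|\le\frac\beta2\Big(\sum_ja_je_j^2\Big)^{1/2}\Big(\sum_j\bar a_j\Big)^{1/2}
\le\frac{\beta M^2}{2\sqrt3}\sqrt{1-\frac{2E}M}.
\ee
This is optimal in two or more space dimensions. Indeed, take $d\ge2$ left steps with null momenta, $a_j=M/d$ and $\vec q_{j\perp}=a_je_j\,\vec g$, where $\vec g$ is a transverse vector whose length is fixed by $\sum_j\bar a_j=M-2E$. Then $\sum_ja_je_j=0$, so $P$ is at rest. The first inequality in (\ref{lens}) is an equality, and the second becomes one as $d\to\infty$.

It was suggested in \cite{MR} that a measurement would average over the channels. With equal weights this average can be computed for any $N$. A channel is a binary tree with labeled leaves, together with a choice of order at each node. For a given tree each step is left or right with probability $1/2$, so the mean of $c_j$ is $A+A_j/2$. Now let $q_j$ be the term that contains $k_i$. Another momentum $k_l$ contributes to $A_j$ unless the first two of the three leaves $p,k_i,k_l$ to be joined are $p$ and $k_i$. By symmetry this happens in one third of the trees. The mean coefficient of $k_i$ is thus $A+\frac12[\,n\bdot k_i+\frac23(A-n\bdot k_i)]$, and
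\be\label{mean}
\overline{\delta t}=\frac{\beta T}{12}\Big[8A^2+\sum_i(n\bdot k_i)^2\Big],\qquad
\overline{\vec\alpha}=-\frac\beta{12}\sum_i(8A+n\bdot k_i)\,\vec k_{i\perp}.
\ee

We finally return to the process of \cite{MR}. For the two bracketings examined there, (\ref{first}) gives
\be
\delta t_{(q\oplus p)\oplus k}=\frac{\beta T}2(a_q+a_k)(a_q+2a_k),\qquad
\delta t_{q\oplus(p\oplus k)}=\frac{\beta T}2\left[(a_q+a_k)^2+a_k^2\right].
\ee
Both agree with the translations computed in that paper before the collinear limit is taken. For $a_k=0$ we recover its final results, $\delta t=\beta Ta_q^2/2$ and $\vec\alpha=-\beta a_q\vec q_\perp/2$. However, if the photon comes from the two-body decay of a particle of mass $m_0$, momentum conservation fixes
\be
a_k=\frac{m_0^2-m_k^2}{2E}.
\ee
The delay then depends on the energy already at first order, and it is larger for softer photons. The two bracketings also differ, by $\beta Ta_qa_k/2$. For a neutral pion and a detector particle of mass $m$ at rest, the collinear limit requires $E\gg m_\pi^2/2m$. This scale is about 10 MeV for a nucleon and about 18 GeV for an electron.

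\section{Discussion}

We have solved exactly the propagation of a photon between two relative-locality vertices in the Snyder model. Although the number of channels grows factorially with the number of particles, all their predictions for the center-of-mass speed lie in the interval (\ref{intro}), which is fixed by the invariant mass alone. The sign of the effect has a geometric origin. Adding a momentum on the left is an isometry of de Sitter momentum space, and keeps a null separation on the light cone of that metric. Adding a momentum on the right is not an isometry, but it can only move such a separation into the cone.

The quantity that controls the leading delay is $n\bdot P$, to which the source and the detector both contribute. The dependence on the detector alone, and the irrelevance of the photon energy and of the bracketing, which were found in \cite{MR}, are properties of the collinear limit. The factor of 2 between orderings noticed there is instead, by (\ref{two}), the largest spread possible at first order in any process.

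Our conclusions rely on the total-momentum prescription of \cite{anatomy}, and they inherit its sensitivity to which spectators are counted as part of the process. We have proved the all-order bounds for $\beta>0$ only, and the bound on the lensing angle only at first order. Closed loops of worldlines \cite{FS,BF} and the expansion of the universe have not been considered.

For $\beta\sim(10^{19}\,{\rm GeV})^{-2}$, $n\bdot P\sim1$ GeV and $T\sim10^{17}$ s, eq.~(\ref{two}) gives a delay of order $10^{-21}$ s. This confirms the conclusion of \cite{MR} that the effect is too small to be observed in elementary processes, and it shows that at fixed $n\bdot P$ no choice of channel or of particle number can change that conclusion.

\end{document}
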